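\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{applemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{defis}[theo]{Definitions}
\newtheorem{facts}[theo]{Standard facts}
\newtheorem{remas}[theo]{Remarks}
\newcommand{\ipar}[1]{\par\medskip\refstepcounter{subsection}%
\noindent{\bf\thesubsection\ #1.}\ }

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\def\sC{{\mathscr C}} \def\sE{{\mathscr E}} \def\sR{{\mathscr R}}
\def\sS{{\mathscr S}} \def\sU{{\mathscr U}} \def\sV{{\mathscr V}}
\def\sX{{\mathscr X}} \def\cO{{\mathcal O}}
\def\bA{{\mathbb A}} \def\bP{{\mathbb P}} \def\bZ{{\mathbb Z}}
\def\fm{{\mathfrak m}} \def\fp{{\mathfrak p}}

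\begin{document}

\begin{center}
{\bf\Large Components in families by two-colourings}

\bigskip

{\em Claude. Autonomous unpublished manuscript}
\end{center}

{\def\thefootnote{\relax}
\footnotetext{Keywords: connected components, irreducible components,
algebraic stacks, factorization of polynomials.}}

\begin{abstract}
We give a short proof of Romagny's theorem: the connected components and
the irreducible components of a flat, finitely presented algebraic stack
with geometrically reduced fibres are parametrized by quasi-compact \'etale
algebraic spaces. Both cases follow from one construction, a projective
family containing every way of colouring the irreducible components of a
fibre with two colours.
\end{abstract}

\section{Introduction}

\ipar{Motivation}
Let $\sX$ be an algebraic stack, flat and of finite presentation over a
scheme $S$, with geometrically reduced fibres. Romagny
\cite[th.~2.5.2]{Ro} proved that the functors $\pi_0(\sX/S)$ and
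$\Irr(\sX/S)$ of its relative connected and irreducible components are
algebraic spaces, \'etale and quasi-compact over $S$. He also described
them as quotients by the relation of lying in the same component. The
difficulty is to show that these two relations are open in
$\sX\times_S\sX$. We do this by writing their complements as images of
closed sets under a proper morphism, and we recover the whole statement
over an arbitrary base (Theorem~\ref{main}).

\ipar{Connected components}
For schemes, the openness comes from \cite[15.6.5]{EGA}; see also
\cite[Tag 055R]{SP}. Once it is granted, $\pi_0$ can be formed as a
quotient, as Laumon and Moret-Bailly do for smooth schemes
(\cite[6.8]{LMB}, recalled in \cite[\S 8.2]{Fe}). The classical proof of
openness has two stages. The first is constructibility, which rests on the
theorems spreading out geometric irreducibility and connectedness
\cite[9.7]{EGA}. The second is stability under generization, tested over
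discrete valuation rings. Romagny extends the result to stacks
\cite[\S 2.3 and app.~A]{Ro}. He then obtains representability from Artin's
criterion, and quasi-compactness from a separate noetherian induction.

\ipar{Irreducible components}
Lying on only one irreducible component is not an \'etale local condition,
which obstructs a reduction to an atlas \cite[2.4.1]{Ro}. The proof in
\cite{Ro} goes through the two stages a second time. Its valuative stage
uses the purity theory of Raynaud and Gruson, extended to stacks in
\cite[app.~B]{Ro}.

\ipar{Two-colourings}
Instead of following one component, we colour all the irreducible
components of a fibre with two colours. On a hypersurface, a colouring is
a factorization $\Phi=G_0G_1$ of the equation, and factorizations form a
projective scheme. Finitely many hypersurface charts see all the components
of all the fibres of $\sX$, so all colourings occur in one projective
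family (Proposition~\ref{family}). A computation in a local ring shows
that each colour fills a closed set, and that the two colours are disjoint
over a closed set of parameters (Proposition~\ref{closure}). Projecting
gives the openness of both relations at once.

Besides descent and the usual limit theorems, the proof uses the four
general facts listed in~\ref{facts}, none of which concerns components.
It uses no result of \cite{Ro} or of \cite[9.7, 15.5, 15.6]{EGA}, no
valuation rings, no purity and no representability criterion.

\ipar{Remarks}
Several ideas are borrowed. That reducibility of a form is a closed
condition goes back to E.~Noether \cite{No}, and the proof of
\cite[9.7.7]{EGA} passes to a hypersurface over the generic point of the
base. Here we keep the scheme of factorizations itself, over the whole
base. Part~(1) of Proposition~\ref{closure} is a variant of the fibrewise
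criterion for schematic density \cite[11.10]{EGA}. The computation in
part~(2) is the depth two argument behind Hartshorne's connectedness
theorem \cite{Ha}. The passage from an open relation to an \'etale
quotient follows the idea of \cite[6.8]{LMB}, and the description of the
diagonal is that of \cite[2.1.2]{Ro}. What we have not found elsewhere is
the projective family of colourings and its use to prove openness.

\ipar{Notation}
A {\em reduced family} is an algebraic stack $\sX$ over a scheme $S$ which
is flat, of finite presentation, and has geometrically reduced fibres.
Geometric points are written $s:\Spec(\Omega)\to S$, with $\Omega$ any
algebraically closed field. Unmarked products are over $S$. We identify
open substacks with open subsets of $|\sX|$; they are determined by their
geometric points.

\tableofcontents

\section{Open components}

The two results on colourings are stated in~\ref{ss:statements} and proved
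in~\ref{ss:family} and~\ref{ss:closure}, independently of each other. The
theorem is deduced from them in~\ref{ss:functors}.

\subsection{Definitions and preliminary remarks}

\begin{defis}[{\cite[2.1.1, 2.2.3]{Ro}}]
Let $\sX\to S$ be a reduced family.

(1) An {\em open irreducible component} of a geometric fibre is the set of
points lying on a given irreducible component and on no other. The
{\em unicomponent locus} of $\sX/S$ is the locus whose geometric points
lie in an open irreducible component of their fibre.

(2) For an $S$-scheme $T$, the set $\pi_0(\sX/S)(T)$, resp.\
$\Irr(\sX/S)(T)$, consists of the open substacks $\sC\subset\sX_T$ of
finite presentation over $T$ such that, for every geometric point $t$
of~$T$, the fibre $\sC_t$ is a connected component, resp.\ an open
irreducible component, of $\sX_t$. Such a $\sC$ is automatically
faithfully flat over $T$.
\end{defis}

\begin{facts}\label{facts}
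We use the following results.
\begin{itemize}
\item[(a)] Flat morphisms locally of finite presentation are open, and so
are the projections given by extending a ground field
\cite[2.4.6, 2.4.9]{EGA}. This passes to stacks through a presentation.
Inverse image under an open continuous map commutes with closure.

\item[(b)] The image of a morphism of finite type between noetherian
schemes is constructible, hence open if it is stable under generization
(Chevalley, \cite[1.8.4, 1.10.1]{EGA}).

\item[(c)] A scheme smooth over a ring $A$ is covered by open subschemes
of the form
\[
Y=\Spec\bigl(A[t_1,\dots,t_n,y]_g/(\Phi)\bigr),
\]
where $\Phi\in A[t_1,\dots,t_n,y]$ is monic in $y$ and
$\partial\Phi/\partial y$ is invertible on $Y$
\cite[Tags 054L, 00UE]{SP}. We call such a $Y$ {\em standard}. It is
\'etale over $\bA^n_A$.

\item[(d)] Let $X\to S$ be a flat morphism of finite type between
noetherian schemes, and $f$ a function on $X$. The set of points $x$, with
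image $s$, such that $f$ is a non-zero-divisor in $\cO_{X_s,x}$ is open.
At such a point, $f$ is a non-zero-divisor in $\cO_{X,x}$ and
$\cO_{X,x}/(f)$ is flat over $\cO_{S,s}$ \cite[11.3.7]{EGA}.
\end{itemize}
\end{facts}

When $S$ is affine, a {\em chart} of $\sX$ is a smooth $S$-morphism
$Y\to\sX$ with $Y$ standard.

\begin{lemm}\label{charts}
Let $\sX\to S$ be a reduced family with $S$ affine. The union of the
images of the charts is dense in every geometric fibre, and is contained
in the unicomponent locus.
\end{lemm}

\begin{proof}
Let $X\to\sX$ be a smooth presentation by a scheme. The geometric fibres
of $X\to S$ are reduced, hence generically smooth. By flatness, the smooth
locus of $X\to S$ is dense in each of them, and \ref{facts}(c) gives the
first claim. For any chart $Y$, the smooth scheme $Y_s$ is covered by
irreducible open sets. Their images in $\sX_s$ are irreducible and open,
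so each meets only one irreducible component.
\end{proof}

\subsection{Colourings: statements}\label{ss:statements}

\begin{defi}
A {\em colouring} of a reduced family $\sX\to S$ is a pair $(D_0,D_1)$ of
disjoint open subsets of $\sX$ whose union is dense in every geometric
fibre. Each irreducible component of a geometric fibre then meets exactly
one $D_i$, and we call $i$ its {\em colour}.
\end{defi}

\begin{prop}\label{family}
Let $\sX\to S$ be a reduced family with $S$ affine and noetherian. There
exist a projective $S$-scheme $P$ and a colouring of $\sX_P\to P$ with the
following property. For every geometric point $s$ of $S$, every assignment
of colours $0,1$ to the irreducible components of $\sX_s$ is induced by
some $p\in P_s(\Omega)$.
\end{prop}

\begin{prop}\label{closure}
Let $(D_0,D_1)$ be a colouring of a reduced family $\sX\to S$ with $S$
noetherian, and let $Z_i$ be the closure of $D_i$ in $\sX$.
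\begin{itemize}
\item[\rm(1)] Each geometric fibre of $Z_i$ is the union of the
irreducible components of colour $i$.
\item[\rm(2)] The image of $Z_0\cap Z_1$ in $S$ is open.
\end{itemize}
\end{prop}

\subsection{The projective family of colourings: proof}\label{ss:family}

We begin with a single chart.

\begin{lemm}\label{hypersurface}
Let $Y$ be standard over $S=\Spec(A)$. There exist a projective $S$-scheme
$P$ and a partition $Y_P=E_0\sqcup E_1$ into open sets such that every
partition $Y_s=O_0\sqcup O_1$ of a geometric fibre into open sets is the
fibre of $(E_0,E_1)$ at some $p\in P_s(\Omega)$.
\end{lemm}

\begin{proof}
Let $d$ be the total degree of the equation $\Phi$. Write $\bP_d$ for the
projective space over $S$ whose homogeneous coordinates are the
coefficients of a polynomial of degree at most $d$ in $t_1,\dots,t_n,y$.
Multiplication defines a morphism $\bP_d\times\bP_d\to\bP_{2d}$, and the
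monic polynomial $\Phi$ defines a section of $\bP_{2d}$. Let
$P\subset\bP_d\times\bP_d$ be the inverse image of this section. It is the
closed subscheme of pairs $(G_0,G_1)$ with $G_0G_1=\Phi$ up to a unit.

Let $E_i\subset Y_P$ be the closed set $G_i=0$. At every $\Omega$-point of
$Y_s$, the polynomial $\Phi_s$ vanishes and $\partial\Phi_s/\partial y$
does not, so exactly one of the two factors vanishes. Hence
$Y_P=E_0\sqcup E_1$, and both parts are open.

Now let $Y_s=O_0\sqcup O_1$ be given. The zero set in $Y_s$ of an
irreducible factor of $\Phi_s$ is irreducible or empty, so it lies in
$O_0$ or in $O_1$. Sorting the factors accordingly gives $\Phi_s=G_0G_1$,
that is, a point $p$ with $E_{i,p}\subset O_i$ for $i=0,1$. Both pairs
partition $Y_s$, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
Since $|\sX|$ is noetherian, the open set of Lemma~\ref{charts} is the
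image of a finite disjoint union $Y$ of charts. Let $P'$ be the product of
the projective schemes attached to these charts by
Lemma~\ref{hypersurface}. We get a partition $Y_{P'}=E_0\sqcup E_1$ which
induces every partition of every $Y_s$ into two open sets.

Let $D_i$ be the image of $E_i$ in $\sX_{P'}$. These sets are open, their
formation commutes with base change, and their union is dense in every
geometric fibre. By flatness the image of $D_0\cap D_1$ in $P'$ is open.
Let $P$ be its complement, with the reduced structure. Over $P$, the pair
$(D_0,D_1)$ is a colouring.

Assign colours to the irreducible components of some $\sX_s$. Each point
of the image of $Y_s$ lies on only one component, so the colours divide
this image into two disjoint open sets $O_0,O_1$. Choose
$p\in P'_s(\Omega)$ such that $E_{i,p}$ is the inverse image of $O_i$.
Then $D_{i,p}=O_i$. Thus $p$ lies in $P$ and induces the given colours.
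\end{proof}

\subsection{The closures of the colours: proof}\label{ss:closure}

\begin{proof}[Proof of Proposition~\ref{closure}]
Assertion (1) says that the closure of $D_i$ commutes with passage to a
geometric fibre. By \ref{facts}(a) it is enough to check this on the
ordinary fibres, and in both assertions we may replace $\sX$ by a smooth
presentation $X$ which is a noetherian scheme. We have $Z_0\cup Z_1=X$ and
$Z_i\cap D_{1-i}=\emptyset$. Choose coherent ideals with zero sets $Z_0$
and $Z_1$. After replacing them by powers, their product is zero.

Fix $x\in X$ over $s\in S$. Put $A=\cO_{S,s}$, with maximal ideal $\fm$,
and $B=\cO_{X,x}$. Let $I_0,I_1\subset B$ be the stalks of the two ideals,
so that $I_0I_1=0$. Let $\Xi$ be the finite set of primes of $B$ minimal
over $\fm B$. They are the generic points of the components of $X_s$
through $x$. Each lies in exactly one $D_i$, and then contains $I_i$ but
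not $I_{1-i}$.

Call $f\in B$ {\em good} if it lies in no member of $\Xi$. As $B/\fm B$ is
reduced, a good $f$ is a non-zero-divisor there. By \ref{facts}(d) it is a
non-zero-divisor in $B$, and $B/fB$ is flat over $A$. We claim that
\begin{equation}\tag{$*$}
\text{if $x\in Z_i$, then $I_i$ contains no good element.}
\end{equation}
Indeed, a good element of $I_i$ forces $I_{1-i}=0$. Then $Z_{1-i}$ is a
neighbourhood of $x$ which misses $D_i$, so $x\notin Z_i$.

\smallskip
(1) Let $x\in Z_i$. By $(*)$ and prime avoidance, some member of $\Xi$
contains $I_i$, hence lies in $D_i$. So $x$ is in the closure of
$D_{i,s}$ in $X_s$. The opposite inclusion is clear.

\smallskip
(2) Let $x\in Z_0\cap Z_1$. By \ref{facts}(b), it suffices to show that
every prime $\fp$ of $A$ is in the image of $\Spec(B/(I_0+I_1))$. Suppose
that $\fp$ is not. Then there are $a\in A\setminus\fp$ and $a_i\in I_i$
with $a\equiv a_0+a_1$ modulo $\fp B$. No member of $\Xi$ contains
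$I_0+I_1$, so there is a good element $f=f_0+f_1$ with $f_i\in I_i$. From
$I_0I_1=0$ we get
\[
af_0\equiv a_0f_0=a_0f \pmod{\fp B}.
\]
The module $B/(fB+\fp B)$ is flat over the domain $A/\fp$, so
multiplication by $a$ is injective on it. Hence, for some $e\in B$,
\[
f_0\equiv ef,\qquad f_1\equiv(1-e)f \pmod{\fp B}.
\]
Since $B$ is local, $e$ or $1-e$ is a unit. Since $\fp B\subset\fm B$, it
follows that $f_0$ or $f_1$ is good. This contradicts $(*)$.
\end{proof}

\subsection{Functors of open components}\label{ss:functors}

\begin{prop}\label{open}
Let $\sX\to S$ be a reduced family. There are open substacks $\sR$ and
$\sS$ of $\sX\times\sX$, of finite presentation over $S$, such that for
every geometric point $s$ and all $u,v\in\sX_s(\Omega)$:
\begin{align*}
(u,v)\in\sR&\iff u,v\text{ lie in the same connected component of }\sX_s,\\
(u,v)\in\sS&\iff u,v\text{ lie in the same open irreducible component of }\sX_s.
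\end{align*}
The unicomponent locus is an open substack $\sU\subset\sX$ of finite
presentation over $S$.
\end{prop}

\begin{proof}
The last assertion follows from the others, since $\sU$ is the inverse
image of $\sS$ under the diagonal. The two conditions determine $\sR$ and
$\sS$ and are preserved by base change. We may therefore assume that $S$
is affine, and then noetherian (Lemma~\ref{limit}). Finite presentation is
now automatic.

Take $P$ and its colouring from Proposition~\ref{family}, and let
$Z_0,Z_1\subset\sX_P$ be the closures of the two colours. Let $Q\subset P$
be the complement of the image of $Z_0\cap Z_1$. It is closed by
\ref{closure}(2). Consider the closed subsets
\[
N=\{(u,v,p): u\in Z_{0,p},\ v\in Z_{1,p}\},\qquad
N'=\{(u,v,p)\in N: p\in Q\}
\]
of $\sX\times\sX\times P$. As $P$ is proper over $S$, their images in
$\sX\times\sX$ are closed. Define $\sS$ to be the complement of the image
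of $N$, and $\sR$ the complement of the image of $N'$.

Let $u,v\in\sX_s(\Omega)$. By the Nullstellensatz, $(u,v)\notin\sS$ if and
only if $(u,v,p)\in N$ for some $p\in P_s(\Omega)$. By \ref{family} and
\ref{closure}(1), this says that the irreducible components of $\sX_s$ can
be coloured so that $u$ lies on one of colour $0$ and $v$ on one of
colour~$1$. That is possible exactly when some component through $u$
differs from some component through $v$, that is, when $u$ and $v$ are not
in a common open irreducible component.

Likewise, as $p$ runs through $Q_s(\Omega)$, the pair $(Z_{0,p},Z_{1,p})$
runs through all partitions of $\sX_s$ into two closed sets. The space
$|\sX_s|$ is noetherian, so its connected components are open and closed.
Hence $(u,v)\notin\sR$ exactly when $u$ and $v$ lie in different connected
components.
\end{proof}

\begin{theo}[{\cite[th.~2.5.2]{Ro}}]\label{main}
Let $S$ be a scheme and $\sX$ a flat algebraic stack of finite
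presentation over $S$ with geometrically reduced fibres.
\begin{itemize}
\item[\rm(i)] Both $\pi_0(\sX/S)$ and $\Irr(\sX/S)$ are algebraic spaces,
\'etale and quasi-compact over $S$.
\item[\rm(ii)] The relation of lying in the same connected component of
each geometric fibre is represented by the open substack
$\sR\subset\sX\times\sX$, which is the relative connected component along
the diagonal. There is a morphism $\sX\to\pi_0(\sX/S)$ which makes $\sX$
the universal connected component and induces
$\sX/\sR\simeq\pi_0(\sX/S)$.
\item[\rm(iii)] On the unicomponent locus $\sU$, which is open, the
relation of lying in the same open irreducible component of each geometric
fibre is represented by the open substack $\sS\subset\sU\times\sU$, which
is the relative open irreducible component along the diagonal. There is a
morphism $\sU\to\Irr(\sX/S)$ which makes $\sU$ the universal open
irreducible component and induces $\sU/\sS\simeq\Irr(\sX/S)$.
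\end{itemize}
\end{theo}

\begin{proof}
Let $(\sV,\sE,F)$ be either $(\sX,\sR,\pi_0(\sX/S))$ or
$(\sU,\sS,\Irr(\sX/S))$. The word {\em component} means connected
component in the first case and open irreducible component in the second.
In both cases the components of $\sX_s$ are those of $\sV_s$, and they
partition $\sV_s$ into nonempty open sets. The functor $F$ is an fppf
sheaf, because open substacks and finite presentation descend, and
geometric points lift to fppf coverings.

\smallskip
{\em The universal component.}
A morphism factors through an open substack if and only if its geometric
points do. So Proposition~\ref{open} shows that $\sE$ represents the stated
relation. For $u:T\to\sV$, put
\[
c(u)=(u\times\mathrm{id})^{-1}(\sE)\subset\sV_T .
\]
This open substack is of finite presentation over $T$, and its fibre at
$t$ is the component of $u(t)$. Thus $\sE$, viewed over the first factor,
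is the component along the diagonal, and we have a morphism $c:\sV\to F$.
Two components are equal as soon as they meet. So for $\sC\in F(T)$ we
have $c(u)=\sC$ if and only if $u$ factors through $\sC$. Applied over all
$T$-schemes, this gives
\begin{equation}\tag{$**$}
\sV\times_{F}T=\sC\qquad\text{inside }\sV_T ,
\end{equation}
where $T\to F$ is the morphism defined by $\sC$. In other words, $\sV$ is
the universal component.

\smallskip
{\em The quotient.}
By $(**)$, the morphism $c$ is faithfully flat of finite presentation.
Taking $\sC=c(u)$ in $(**)$ gives $\sV\times_F\sV=\sE$. Hence $F$ is the
fppf quotient $\sV/\sE$: an $\sE$-invariant morphism from $\sV$ to a stack
is a descent datum for the covering $c$. This proves (ii) and (iii).

\smallskip
{\em Representability.}
Two elements $\sC,\sC'\in F(T)$ agree exactly over the image of
$\sC\cap\sC'$, which is flat and of finite presentation over $T$. So the
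diagonal of $F$ is a quasi-compact open immersion. To construct an atlas
we may assume $S$ affine. The scheme of roots of unity
\[
M=\coprod_{m\ge1}\Spec\bigl(\bZ[1/m][t]/(t^m-1)\bigr)
\]
is \'etale over $\bZ$ and has infinite image in every geometric fibre of
$\bA^1_\bZ$. So for a chart $Y$, which is \'etale over $\bA^n_S$, the
scheme $Y\times_{\bA^n_S}M^n_S$ is \'etale over $S$ and has dense image in
every $Y_s$. Let $W$ be the disjoint union of these schemes, for charts
covering the open set of Lemma~\ref{charts}. By that lemma, $W$ maps to
$\sV$ and meets every component of every geometric fibre.

For $\sC\in F(T)$, formula $(**)$ identifies $W\times_FT$ with the inverse
image of $\sC$ in $W_T$. This is a scheme, \'etale and surjective over
$T$. Hence $W\to F$ is an \'etale atlas, and $F$ is an algebraic space
\'etale over $S$. It is quasi-compact over $S$ because $\sV$ is and $c$ is
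surjective.
\end{proof}

\begin{remas}
(1) If $g$ is a section of $\sX$, resp.\ of $\sU$, then $c(g)$ is the
connected, resp.\ open irreducible, component along $g$. For reduced
families, the openness results \cite[2.2.1, 2.2.4]{Ro} on which the
original proof rests are thus consequences of the argument above.

(2) Flatness is needed for the openness of $\sU$, although the 2009 version
of \cite[prop.~2.2.4]{Ro} does not assume it. Let $R$ be a discrete
valuation ring with uniformizer $\pi$, and $X=\Spec(R[x,y]/(\pi xy))$. The
special fibre is a plane and the generic fibre is a pair of crossing
lines. The complement of the unicomponent locus is the crossing point,
which is not closed in $X$. This does not affect \cite[th.~2.5.2]{Ro},
where flatness is assumed.
\end{remas}

\appendix

\section{Reduction to a noetherian base}

The following lemma is well known. We include a proof to show that it too
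needs none of the constructibility theorems of \cite[9.7]{EGA}.

\begin{applemm}\label{limit}
A reduced family $\sX$ over an affine scheme $S$ is the base change of a
reduced family over an affine noetherian scheme.
\end{applemm}

\begin{proof}
Write $S=\varprojlim S_\lambda$ with $S_\lambda$ affine of finite type
over $\bZ$. A stack of finite presentation descends to some $S_\lambda$
\cite[4.18]{LMB}, and flatness over $S$ is attained at a finite level
(\cite[11.2.6]{EGA}, applied to a presentation). So $\sX$ comes from a flat
stack $\sX_\lambda$ of finite presentation over $S_\lambda$. Let
$X_\lambda$ be an affine smooth presentation of $\sX_\lambda$.

Let $s\in S_\lambda$ be in the image of $S$. The fibre $X_{\lambda,s}$ is
geometrically reduced, so its generic points lie in the smooth locus of
$X_\lambda\to S_\lambda$. By prime avoidance, some function $f$ on
$X_\lambda$ vanishes on the non-smooth locus and at none of these points.
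By \ref{facts}(d), the set where $f$ is a non-zero-divisor in the fibre is
an open neighbourhood of $X_{\lambda,s}$. Its geometric fibres are reduced,
since they become smooth on inverting the non-zero-divisor $f$.

The union of these open sets contains the image of
$X_\lambda\times_{S_\lambda}S$. An ideal defining its complement therefore
becomes the unit ideal over $S$, hence already over some $S_\mu$. Then
$\sX_\mu\to S_\mu$ is a reduced family.
\end{proof}

\begin{thebibliography}{LMB}

\bibitem[EGA]{EGA} {\sc A. Grothendieck, J. Dieudonn\'e},
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV},
Publ. Math. IH\'ES 20 (1964), 24 (1965), 28 (1966), 32 (1967).

\bibitem[Fe]{Fe} {\sc D. Ferrand}, {\it Un adjoint}, arXiv:1902.05296.

\bibitem[Ha]{Ha} {\sc R. Hartshorne}, {\it Complete intersections and
connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[LMB]{LMB} {\sc G. Laumon, L. Moret-Bailly},
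{\it Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3) 39,
Springer-Verlag, 2000.

\bibitem[No]{No} {\sc E. Noether}, {\it Ein algebraisches Kriterium f\"ur
absolute Irreduzibilit\"at}, Math. Ann. 85 (1922), 26--33.

\bibitem[Ro]{Ro} {\sc M. Romagny}, {\it Composantes connexes et
irr\'eductibles en familles}, Manuscripta Math. 136 (2011), 1--32.
References are to the version of December 2009, arXiv:0912.2605.

\bibitem[SP]{SP} {\sc The Stacks Project Authors},
{\it The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
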